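\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bs}{\bary^{\star}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{A short proof of the $L^1$ ergodic theorem with values in a
nonpositively curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

To state an ergodic theorem for functions with values in a metric space, one
needs a substitute for the arithmetic mean. Under nonpositive curvature,
barycenters play this role. Laws of large numbers were obtained in this setting
by A.~Es-Sahib and H.~Heinich \cite{EH} and by K.-T.~Sturm \cite{sturm}, and an
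$L^2$ ergodic theorem for amenable groups by T.~Austin \cite{austin}. A.~Navas
\cite{navas} then proved an $L^1$ ergodic theorem for Busemann spaces, with no
local compactness assumption. Most of his work goes into constructing the
barycenter. In this note we obtain the same barycenter, and the same theorem,
by a shorter argument.

Throughout, $(X,d)$ is a separable Banach space or a complete separable Busemann
space. In both cases, the midpoint $\bary_2(x,y)$ of $x$ and $y$ (the linear one,
for a Banach space) is symmetric in $x$ and $y$, equals $x$ when $y=x$, and
satisfies
\begin{equation}\label{mid}
d\big(\bary_2(x,y),\bary_2(x',y')\big)\le \tfrac12\, d(x,x')+\tfrac12\, d(y,y').
\end{equation}
Let $P^1(X)$ be the space of Borel probability measures on $X$ with finite first
moment. It carries the Wasserstein metric
$$W_1(\mu,\nu):=\inf_{\lambda}\int_{X\times X} d(x,y)\,d\lambda(x,y),$$
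where $\lambda$ runs over the couplings of $\mu$ and $\nu$.

Starting from midpoints, a recursion recalled in \S\ref{sec-bar} produces means
$\bary_n\colon X^n\to X$. For a tuple $Q=(x_1,\ldots,x_n)$, let
$\mu_Q:=\frac1n\sum_i\delta_{x_i}$, and let $Q^k$ be the concatenation of $k$
copies of $Q$. The \emph{canonical barycenter} of \cite{EH,navas} is the unique
1-Lipschitz map $\bs\colon P^1(X)\to X$ such that
\begin{equation}\label{canon}
\bs(\mu_Q)=\lim_{k\to\infty}\bary_{nk}(Q^k)\qquad\text{for every tuple } Q.
\end{equation}
The existence of these limits and of this map is part of what we prove. For a
Banach space, $\bs(\mu)$ is the Bochner integral $\int x\,d\mu(x)$.

Now let $G$ be a locally compact, second countable, amenable group with left Haar
measure $m_G$, and let $T$ be a measurable, measure-preserving action of $G$ on a
probability space $(\Omega,\PP)$. Fix a F\o lner sequence $(F_n)$ that is
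\emph{tempered}, meaning that the ratios
$m_G\big(\bigcup_{k<n}F_k^{-1}F_n\big)/m_G(F_n)$ are bounded. We write
$L^1(\PP,X)$ for the space of measurable maps $\varphi\colon\Omega\to X$ whose
law is in $P^1(X)$, with the distance $\int d(\varphi,\psi)\,d\PP$.

\medskip

\noindent{\bf Main Theorem} (Navas){\bf .} \emph{For every
$\varphi\in L^1(\PP,X)$, the maps
$$B_n(\omega):=\bs\left(\frac{1}{m_G(F_n)}\int_{F_n}
\delta_{\varphi(T^g\omega)}\,dm_G(g)\right)$$
converge almost everywhere and in $L^1(\PP,X)$ to a $T$-invariant map.}

\medskip

The shortest earlier proof that we know of uses D.~Descombes' simplification
\cite[\S 2]{descombes} of Navas' construction; see also
\cite{basso1,basso2}. It first bounds the distance from a point to the mean of a
long tuple by an average over all subtuples of a given length. A computation with
the hypergeometric distribution then shows that the limit (\ref{canon}) exists.
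Next, one checks that this limit depends only on $\mu_Q$, identifies optimal
matchings with $W_1$ through the Birkhoff--von Neumann theorem or Hall's theorem,
and extends the map to $P^1(X)$. Finally, the Main Theorem is deduced with the
help of a maximal inequality \cite[\S 2]{navas}.

We proceed in the opposite order. For an arbitrary $\mu\in P^1(X)$, we define
$\bs(\mu)$ as the unique zero of the function
$$z\mapsto\inf_{n\ge1}\int_{X^n} d\big(z,\bary_n(\by)\big)\,d\mu^{\otimes n}(\by),$$
and (\ref{canon}) comes out as a consequence. The key point is that these
integrals are \emph{nonincreasing in $n$}. This is seen by deleting a single
coordinate, because what remains of an independent sample is again an independent
sample. No averaging over general subtuples and no hypergeometric computation are
needed. Since the function depends on $\mu$ alone, there is no choice of
representation to check, and a coupling gives the Lipschitz property without any
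matching theorem. We also need neither convex hulls nor a separate maximal
inequality. The only nonelementary result used is E.~Lindenstrauss' ergodic
theorem for real-valued functions \cite{lindenstrauss}, on which the earlier
proof also rests.

Several ingredients are borrowed. The means $\bary_n$ and Lemma~\ref{means} are
due to Es-Sahib and Heinich. So is the idea of evaluating these means on
independent samples, which they combine with a martingale convergence theorem and
a local compactness assumption (see also \cite[Example 6.5]{sturm}). The deletion
inequality (\ref{delete}) appears in \cite{navas,descombes}, and the variance
bound in Lemma~\ref{key}(iii) is the binomial counterpart of Descombes' estimate.
In \S\ref{sec-erg} we approximate by finite-valued maps, as in
\cite{austin,navas} (see \cite{HL} for general contracting barycenters). We
control the error by applying the scalar theorem to it, a classical device for
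Banach-valued laws of large numbers \cite{mourier}. Our contribution is the
construction of $\bs$ from the monotone sequence of integrals above.


\section{The canonical barycenter}
\label{sec-bar}

We endow $X^n$ with the complete metric
$\rho(\bx,\by):=\frac1n\sum_i d(x_i,y_i)$, and we write $\bx^{(i)}$ for the tuple
$\bx$ with its $i$-th entry deleted. Let $\bary_1$ be the identity and $\bary_2$
the midpoint map. Given $\bary_n$, define $S\colon X^{n+1}\to X^{n+1}$ by
$$S\bx:=\big(\bary_n(\bx^{(1)}),\ldots,\bary_n(\bx^{(n+1)})\big).$$
For $n\ge2$, we let $\bary_{n+1}(\bx)$ be the common limit of the entries of
$S^k\bx$ as $k\to\infty$.

\begin{lem}\label{means}
For every $n\ge1$, the map $\bary_n$ is well defined and symmetric, it sends
$(z,\ldots,z)$ to $z$, and
\begin{equation}\label{lip}
d\big(\bary_n(\bx),\bary_n(\by)\big)\le\rho(\bx,\by).
\end{equation}
\end{lem}

\begin{proof}
The case $n=1$ is trivial, and the case $n=2$ is (\ref{mid}). Assume the statement
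for some $n\ge2$. Then $S$ commutes with permutations and fixes the constant
tuples. It is also 1-Lipschitz, since
$$\rho(S\bx,S\by)\le\frac1{n+1}\sum_i\frac1n\sum_{j\ne i}d(x_j,y_j)=\rho(\bx,\by).$$
Put $\diam\bx:=\max_{i,j}d(x_i,x_j)$. Up to order, $\bx^{(i)}$ and $\bx^{(j)}$
differ in at most one entry, so $\diam S\bx\le\frac1n\diam\bx$. Comparing
$\bx^{(i)}$ with $(x_i,\ldots,x_i)$ in (\ref{lip}) gives
$\rho(S\bx,\bx)\le\diam\bx$. Hence
$$\rho(S^{k+1}\bx,S^k\bx)\le\diam S^k\bx\le n^{-k}\diam\bx,$$
and $S^k\bx$ converges to a constant tuple. The three properties of $S$ pass to
the limit and give the statement for $n+1$.
\end{proof}

By construction, $\bary_{n+1}\circ S=\bary_{n+1}$. (For $n=1$, the map $S$ just
swaps the two entries.) Comparing $S\by$ with $(z,\ldots,z)$ in (\ref{lip}), we
get
\begin{equation}\label{delete}
d\big(z,\bary_{n+1}(\by)\big)\le\frac1{n+1}\sum_{i=1}^{n+1}
d\big(z,\bary_n(\by^{(i)})\big).
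\end{equation}

We record two standard approximation facts, which will serve again in
\S\ref{sec-erg}. Fix a dense sequence $(a_j)$ in $X$, and let $\pi_k(x)$ be the
first of the points $a_1,\ldots,a_k$ that is nearest to $x$. The map $\pi_k$ is
Borel, and $d(x,\pi_k(x))$ decreases to $0$ starting from $d(x,a_1)$. By dominated
convergence,
\begin{equation}\label{quant}
\int_X d\big(x,\pi_k(x)\big)\,d\mu(x)\longrightarrow0
\qquad\text{for every }\mu\in P^1(X).
\end{equation}
Next, if $\mu$ and $\nu$ are carried by a finite set $E$, then leaving their
common mass in place shows that
\begin{equation}\label{tv}
W_1(\mu,\nu)\le\diam(E)\sum_{a\in E}\big|\mu(\{a\})-\nu(\{a\})\big|.
\end{equation}
In particular, the measures $\mu_Q$ are dense in $P^1(X)$: push $\mu$ forward by
$\pi_k$, and then approximate the weights by rational ones.

For $z\in X$ and $\mu\in P^1(X)$, we now set
$$e_n(z,\mu):=\int_{X^n} d\big(z,\bary_n(\by)\big)\,d\mu^{\otimes n}(\by),
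\qquad e(z,\mu):=\inf_{n\ge1}e_n(z,\mu).$$
These numbers are finite, as (\ref{lip}) gives
$e_n(z,\mu)\le\int d(z,y)\,d\mu(y)$.

\begin{prop}\label{bary}
For every $\mu\in P^1(X)$, the function $e(\cdot,\mu)$ vanishes at exactly one
point, which we denote by $\bs(\mu)$. The map $\bs$ satisfies
\begin{equation}\label{contract}
d\big(\bs(\mu),\bs(\nu)\big)\le W_1(\mu,\nu)
\end{equation}
as well as {\rm(\ref{canon})}.
\end{prop}

By the density of the measures $\mu_Q$, only one map can have these two
properties, so $\bs$ is indeed the barycenter of \cite{navas}. In a Banach space,
induction shows that $S$ preserves the sum of the entries and that $\bary_n$ is
the arithmetic mean. There, $\mu\mapsto\int x\,d\mu(x)$ has both properties, and
therefore equals $\bs$.

The proposition follows from three inequalities.

\begin{lem}\label{key}
For all $z,w\in X$, all $\mu,\nu\in P^1(X)$, all $Q\in X^n$ and all $k\ge1$:
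\begin{enumerate}
\item[\rm(i)] $|e(z,\mu)-e(w,\nu)|\le d(z,w)+W_1(\mu,\nu)$;
\item[\rm(ii)] $d(z,w)\le e(z,\mu)+e(w,\mu)$;
\item[\rm(iii)] $e\big(\bary_{nk}(Q^k),\mu_Q\big)\le\diam(Q)/\sqrt{k}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{bary}]
Choose tuples $Q_j$ with $\mu_{Q_j}\to\mu$. By (iii), there are points $z_j$ with
$e(z_j,\mu_{Q_j})\to0$, and then $e(z_j,\mu)\to0$ by (i). By (ii), the sequence
$(z_j)$ is Cauchy. Its limit is a zero of $e(\cdot,\mu)$ by (i), and it is the
only one by (ii). Taking $w=\bs(\mu)$ and $\nu=\mu$ in (i) and (ii), we obtain
\begin{equation}\label{formula}
e(z,\mu)=d\big(z,\bs(\mu)\big)\qquad\text{for all }z\in X.
\end{equation}
In view of this identity, (i) with $z=w=\bs(\nu)$ is (\ref{contract}), and (iii)
gives (\ref{canon}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(i) Let $\lambda$ be a coupling of $\mu$ and $\nu$. By (\ref{lip}),
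$$\big|d\big(z,\bary_n(\bx)\big)-d\big(w,\bary_n(\by)\big)\big|
\le d(z,w)+\rho(\bx,\by).$$
Integrating over independent pairs $(x_i,y_i)$ of law $\lambda$, we get
$$|e_n(z,\mu)-e_n(w,\nu)|\le d(z,w)+\int d(x,y)\,d\lambda(x,y).$$
This holds for all $n$ and all $\lambda$, which proves (i).

\smallskip

(ii) If $\by$ has law $\mu^{\otimes(n+1)}$, then each $\by^{(i)}$ has law
$\mu^{\otimes n}$. Integrating (\ref{delete}) thus gives
$$e_{n+1}(z,\mu)\le e_n(z,\mu),$$
so that $e=\lim_n e_n$. Now let $n\to\infty$ in the triangle inequality
$d(z,w)\le e_n(z,\mu)+e_n(w,\mu)$.

\smallskip

(iii) Write $Q=(x_1,\ldots,x_n)$, and draw $nk$ indices $I_1,\ldots,I_{nk}$
independently and uniformly from $\{1,\ldots,n\}$. The tuple
$\bY:=(x_{I_1},\ldots,x_{I_{nk}})$ has law $\mu_Q^{\otimes nk}$. The number $N_j$
of occurrences of the index $j$ is binomial, with mean $k$ and variance at most
$k$, so $\mathbb{E}|N_j-k|\le\sqrt k$. After reordering, $\bY$ differs from $Q^k$
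in at most $\sum_j|N_j-k|$ entries. By symmetry and (\ref{lip}),
$$e_{nk}\big(\bary_{nk}(Q^k),\mu_Q\big)
\le\frac{\diam Q}{nk}\sum_{j=1}^n\mathbb{E}|N_j-k|
\le\frac{\diam Q}{\sqrt k}.$$
Since $e\le e_{nk}$, this proves (iii).
\end{proof}

\begin{rem}
The equality $e(\bs(\mu),\mu)=0$ says that, for independent variables $Y_i$ of law
$\mu$, the means $\bary_n(Y_1,\ldots,Y_n)$ converge to $\bs(\mu)$ in $L^1$. Thus
the construction also yields the $L^1$ law of large numbers of \cite{EH}, without
local compactness.
\end{rem}


\section{The ergodic theorem}
\label{sec-erg}

For a real-valued function $f\in L^1(\PP)$, put
$$A_nf(\omega):=\frac1{m_G(F_n)}\int_{F_n}f(T^g\omega)\,dm_G(g).$$
Lindenstrauss' theorem \cite{lindenstrauss} states that, since $(F_n)$ is a
tempered F\o lner sequence, \emph{$A_nf$ converges almost everywhere to a
$T$-invariant function $\bar f$.} If $f\ge0$, then Fubini's theorem gives
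$\int A_nf\,d\PP=\int f\,d\PP$, and Fatou's lemma gives
$\int\bar f\,d\PP\le\int f\,d\PP$.

\begin{proof}[Proof of the Main Theorem]
Let $\varphi_k:=\pi_k\circ\varphi$ and $h_k:=d(\varphi,\varphi_k)$. The integrable
functions $h_k$ decrease, and $\int h_k\,d\PP\to0$ by (\ref{quant}). Consequently,
$\bar h_k$ decreases to $0$ almost everywhere as $k\to\infty$, and so does
$A_nh_k$ for each fixed $n$.

Define $B_{n,k}$ in the same way as $B_n$, with $\varphi_k$ in place of $\varphi$.
Explicitly,
$$B_{n,k}=\bs\Big(\sum_{a\in\{a_1,\ldots,a_k\}}
A_n\mathbf{1}_{\{\varphi_k=a\}}\,\delta_a\Big).$$
By (\ref{tv}) and (\ref{contract}), the right-hand side is a continuous function
of the weights, which range over a compact simplex. By Lindenstrauss' theorem,
these weights converge almost everywhere to invariant functions. Hence, as
$n\to\infty$, the maps $B_{n,k}$ converge almost everywhere to an invariant map
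$\psi_k$. For fixed $k$ they are uniformly bounded, so they also converge in
$L^1(\PP,X)$.

The measure defining $B_n(\omega)$ lies in $P^1(X)$ whenever
$A_nh_1(\omega)<\infty$, hence almost everywhere. The map
$g\mapsto\big(\varphi(T^g\omega),\varphi_k(T^g\omega)\big)$ on $F_n$ couples it
with the measure defining $B_{n,k}(\omega)$, so (\ref{contract}) gives
$d(B_n,B_{n,k})\le A_nh_k$. In particular, $B_n=\lim_kB_{n,k}$ is measurable, and
\begin{equation}\label{final}
d(B_n,\psi_k)\le A_nh_k+d(B_{n,k},\psi_k).
\end{equation}

Letting $n\to\infty$, we find that, almost everywhere,
$$\limsup_{n\to\infty}d(B_n,\psi_k)\le\bar h_k\qquad\text{for all }k.$$
As $\bar h_k\to0$, the sequence $(B_n)$ is Cauchy almost everywhere. Its limit
$\psi$ satisfies $d(\psi,\psi_k)\le\bar h_k$. Thus $\psi$ belongs to $L^1(\PP,X)$,
and it is invariant because it is the almost everywhere limit of the invariant
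maps $\psi_k$. Finally, integrating (\ref{final}) yields
$$\limsup_{n\to\infty}\int_\Omega d(B_n,\psi)\,d\PP
\le\int_\Omega h_k\,d\PP+\int_\Omega\bar h_k\,d\PP
\le2\int_\Omega h_k\,d\PP,$$
and the right-hand side tends to $0$ as $k\to\infty$.
\end{proof}


\end{document}
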